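\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Generalised permutohedra with the same skeleton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matroid polytopes, graphical zonotopes, slices of cubes and simple generalised permutohedra are each determined, within their class, by their graphs. We show that these theorems do not extend to the class of all generalised permutohedra, that is, to base polytopes of polymatroids. For each $d\ge4$, there are inequivalent $d$-dimensional base polytopes of $2$-polymatroids with the same $(d-3)$-skeleton. Both the value $2$ and the value $d-3$ are best possible.

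For fixed $k\ge1$, a single $k$-skeleton can be shared by $2^{2^{d-O(\log d)}}$ combinatorial types of $d$-dimensional generalised permutohedra, out of at most $2^{2^{d+O(\log d)}}$ types in all. The $k$-skeleton of a generalised permutohedron does not even determine its dimension.
\end{abstract}

\maketitle

\section{Introduction and summary}

By the {\it $k$-skeleton} of a polytope we mean the poset of its faces of dimension at most $k$. For $k=1$ this is its {\it graph}. Following \cite{PinSch22}, call a class of polytopes {\it class reconstructible} from graphs if any two members with isomorphic graphs are combinatorially equivalent. We write $V(P)$ for the vertex set of $P$, $e_i$ for the standard basis vectors, and $x(S)$ for $\sum_{i\in S}x_i$. All faces are taken to be nonempty.

A {\it generalised permutohedron} is a polytope in some $\R^E$ each of whose edges is parallel to a {\it root} $e_i-e_j$ \cite{Pos09}. Up to translation, these are the base polytopes of polymatroids \cite{Edm70,Fuj05}. Those with vertices in $\{0,1,\ldots,c\}^E$ are the base polytopes of {\it $c$-polymatroids}, and the case $c=1$ gives the matroid polytopes \cite{GGMS87}.

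Four reconstruction theorems bear on this class.

\begin{theorem}\label{thm:known}
Each of the following classes is class reconstructible from graphs.
\begin{itemize}
\item[(i)] Simple polytopes \cite{BliMan87,Kal88}. Moreover, every isomorphism between their graphs extends to their face lattices.
\item[(ii)] Zonotopes \cite{BEZ90}.
\item[(iii)] Matroid polytopes \cite{PinSch22}.
\item[(iv)] Slices of cubes by hyperplanes \cite{BCGMP26}.
\end{itemize}
\end{theorem}

Part (i) covers permutohedra, associahedra and nestohedra, and part (ii) covers graphical zonotopes. The polytopes in (iv) are affine images of generalised permutohedra: after rescaling the coordinates, each is the product of a cube with the section of a box by a hyperplane $x(E)=t$. So one is led to ask for a common extension.

\begin{quote}
Are generalised permutohedra class reconstructible from their graphs? If not, which skeleton suffices?
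\end{quote}

We know of no earlier answer. An upper bound comes from Gr\"unbaum's theorem that two $d$-polytopes with isomorphic $(d-2)$-skeleta are combinatorially equivalent \cite[Thm.~12.3.1]{Gru03}. We settle both questions by showing that this bound cannot be lowered for generalised permutohedra.

In \S2 we describe a way of bending prescribed facets of a product so that all edges remain parallel to roots, and we find all the faces of the resulting polytope. In \S3 we use it to obtain, for every $d\ge4$, two inequivalent $d$-dimensional base polytopes of $2$-polymatroids with the same $(d-3)$-skeleton (Theorem~\ref{thm:pair}). Thus the theorem for matroids fails at the very next value of $c$.

In \S4 we show that doubly exponentially many combinatorial types can share one $k$-skeleton (Theorem~\ref{thm:many}), and that knowing the combinatorial type of each vertex figure does not remove the ambiguity. In \S5 we construct generalised permutohedra of different dimensions with the same $k$-skeleton (Theorem~\ref{thm:dim}).

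Two earlier ideas enter the construction. Dividing a facet along a missing ridge is the standard way of altering a polytope while keeping its $(d-3)$-skeleton; see \cite{Gru03,DNPUY19}. The closest work is that of Pfeifle, Pilaud and Santos \cite{PPS12}. They realised products of graphs by letting the size of one factor vary concavely over a regular subdivision of the other, and noted that the graph of the prism over an octahedron has several realisations. Scaling a factor does not in general keep the edges parallel to roots. We move its facets individually instead. This preserves the root directions, and it allows an independent choice at exponentially many facets.

\section{Bent products}

For a finite set $K$ and a function $f\colon2^K\to\R$ with $f(\emptyset)=0$, let
\[
B(f):=\{x\in\R^K: x(K)=f(K),\ x(S)\le f(S)\text{ for all }S\subseteq K\}.
\]
For $S\subseteq K$ and distinct $i,j\in K\setminus S$, put
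\[
\partial f(S;i,j):=f(S\cup\{i\})+f(S\cup\{j\})-f(S\cup\{i,j\})-f(S).
\]
We need the following standard facts \cite{Edm70,Fuj05,Pos09}.

\begin{lemma}\label{lem:submodular}
Let $|K|=m$.
\begin{itemize}
\item[(i)] The generalised permutohedra in $\R^K$ are the polytopes $B(f)$ for which all values of $\partial f$ are nonnegative.
\item[(ii)] For such an $f$ and an ordering $i_1,\ldots,i_m$ of $K$, let $S_r:=\{i_1,\ldots,i_r\}$. The point with coordinates $x_{i_r}=f(S_r)-f(S_{r-1})$ is a vertex of $B(f)$, and it maximises every linear functional whose coefficients satisfy $c_{i_1}\ge\cdots\ge c_{i_m}$.
\item[(iii)] If all values of $\partial f$ are positive, then $B(f)$ is a simple $(m-1)$-polytope, combinatorially a permutohedron. Assigning to a face the nonempty proper subsets $S$ with $x(S)=f(S)$ on that face gives an inclusion-reversing bijection between faces and chains of nonempty proper subsets of $K$.
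\end{itemize}
\end{lemma}

Faces, products and Minkowski sums of generalised permutohedra are again generalised permutohedra, since these operations create no new edge directions.

For a polytope $Y\subset\R^N$ and $I\subseteq N$, let $Y_I$ be the subdivision of $Y$ by the hyperplanes $y_j=0$, $j\in I$. Its {\it cells} are the faces of the polytopes $Y\cap\{\varepsilon_jy_j\ge0\text{ for }j\in I\}$, where $\varepsilon\in\{\pm1\}^I$. Two points lie in the relative interior of the same cell exactly when they lie in the relative interior of the same face of $Y$ and their coordinates in $I$ have the same signs, zero counting as a sign. In particular, the cells of $Y_\emptyset$ are the faces of $Y$.

\begin{lemma}\label{lem:cells}
If $Y$ is a generalised permutohedron, then so is every cell of $Y_I$.
\end{lemma}

\begin{proof}
By induction it is enough to cut by one hyperplane $y_j=0$. An edge of a piece is either part of an edge of $Y$, or the section of a $2$-face on which $y_j$ is not constant. The direction plane of that $2$-face is spanned by two roots, at least one of which involves $j$. If only one does, the section is parallel to the other. If both do, say $e_j-e_a$ and $e_j-e_b$, the section is parallel to $e_a-e_b$.
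\end{proof}

Now fix $K=\{1,\ldots,m\}$ with $m\ge2$. Call a family $\B$ of nonempty proper subsets of $K$ {\it convex} if $S\subseteq T\subseteq S'$ and $S,S'\in\B$ imply $T\in\B$. Every antichain is convex, and so is the family of all nonempty proper subsets. Given a convex family $\B$, define
\[
\U^-:=\{K\}\cup\{S\subseteq K:S\text{ contains a member of }\B\},\qquad \U^+:=\U^-\setminus\B .
\]
Both families contain $K$ and omit $\emptyset$. Both are closed under taking supersets; for $\U^+$ this follows from convexity. For a number $M>0$ and $t\in\R$, let
\[
f_t(S):=M|S|(m-|S|)+
\begin{cases}
t&\text{if }S\in\U^+,\\
\min\{0,t\}&\text{if }S\in\B,\\
0&\text{otherwise,}
\end{cases}
\]
and put $\Pi(t):=B(f_t)$ and $\Pi:=\Pi(0)$. Note that $x(K)=t$ on $\Pi(t)$.

\begin{lemma}\label{lem:fibre}
For $|t|<2M$, all values of $\partial f_t$ are positive. For each ordering of $K$, the corresponding vertex of $\Pi(t)$ is an affine function of $t$ on each of the intervals $(-2M,0]$ and $[0,2M)$, and on each its derivative is a standard basis vector. The two derivatives agree if no initial segment of the ordering belongs to $\B$.
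\end{lemma}

\begin{proof}
Let $\gamma$ be the indicator function of $\U^+$ if $t\ge0$, and of $\U^-$ if $t\le0$. Then $f_t(S)=M|S|(m-|S|)+t\gamma(S)$, so $\partial f_t=2M+t\,\partial\gamma$. As $\gamma$ is monotone,
\[
\partial\gamma(S;i,j)=\bigl(\gamma(S\cup\{i\})-\gamma(S)\bigr)-\bigl(\gamma(S\cup\{i,j\})-\gamma(S\cup\{j\})\bigr)
\]
is a difference of two numbers in $\{0,1\}$. Hence $\partial f_t\ge2M-|t|>0$.

Along the chain $\emptyset=S_0\subset\cdots\subset S_m=K$ of initial segments, $\gamma$ changes value exactly once, say between $S_{r-1}$ and $S_r$. By Lemma~\ref{lem:submodular}(ii), the derivative of the vertex is $e_{i_r}$. Finally, the two indicator functions differ only on $\B$.
\end{proof}

By Lemma~\ref{lem:submodular}(iii), each face $G$ of $\Pi$ has a counterpart $G(t)$ in $\Pi(t)$, with the same chain and the same dimension, and $G(t)$ varies continuously for $|t|<2M$. Say that $G$ is {\it bent} if its chain contains a member of $\B$. The polytope $\Pi$ itself has the empty chain, and so is not bent.

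Let $Y\subset\R^N$ be a generalised permutohedron, let $J\subseteq N$, and choose $M$ so that $|y_j|<2M$ for all $y\in Y$ and $j\in J$. Define the {\it bent product}
\[
P(Y,J,\B):=\bigl\{(y,(x^j)_{j\in J}): y\in Y,\ x^j\in\Pi(y_j)\text{ for all }j\in J\bigr\}.
\]
For a face $G=\prod_{j\in J}G_j$ of the product $\Pi^J$, let $J(G):=\{j\in J:G_j\text{ is bent}\}$. For $C\subseteq Y$, write
\[
[C,G]:=\bigl\{(y,(x^j)_{j\in J}): y\in C,\ x^j\in G_j(y_j)\text{ for all }j\in J\bigr\}.
\]

\begin{proposition}\label{prop:faces}
The set $P=P(Y,J,\B)$ is a polytope with the following properties.
\begin{itemize}
\item[(i)] Its faces are the sets $[C,G]$, where $G$ is a face of $\Pi^J$ and $C$ is a cell of $Y_{J(G)}$.
\item[(ii)] The face $[C,G]$ has dimension $\dim C+\dim G$. It is contained in $[C',G']$ if and only if $C\subseteq C'$ and $G\subseteq G'$.
\item[(iii)] Deleting the coordinates $y_j$, $j\in J$, maps $P$ affinely and bijectively onto a generalised permutohedron.
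\end{itemize}
\end{proposition}

\begin{proof}
The set $P$ is bounded, and it is defined by the following linear conditions: those defining $Y$; the equations $x^j(K)=y_j$; one inequality $x^j(S)\le f_{y_j}(S)$ for each $j\in J$ and each nonempty proper $S\notin\B$; and the two inequalities
\begin{equation}\label{eq:two}
x^j(S)\le M|S|(m-|S|),\qquad x^j(S)\le M|S|(m-|S|)+y_j
\end{equation}
for each $j\in J$ and $S\in\B$. So $P$ is a polytope.

(i) Two points lie in the relative interior of the same face of $P$ exactly when the same inequalities are tight at both. Take a point of $P$. Let $A$ be the face of $Y$ with $y$ in its relative interior, and let $G_j(y_j)$ be the face of $\Pi(y_j)$ with $x^j$ in its relative interior. Some inequality belonging to the pair $(j,S)$ is tight if and only if $S$ is in the chain of $G_j$. When such an $S$ belongs to $\B$, the first inequality in \eqref{eq:two} is tight if and only if $y_j\ge0$, and the second if and only if $y_j\le0$.

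Consequently, knowing the tight inequalities is the same as knowing $A$, $G$, and the signs of $y_j$ for $j\in J(G)$. This in turn is the same as knowing $G$ and the cell $C$ of $Y_{J(G)}$ that has $y$ in its relative interior. The closure of the set of points with given $C$ and $G$ is $[C,G]$, which proves (i).

(ii) The linear projection to $y$ maps $[C,G]$ onto $C$, with fibres $\prod_jG_j(y_j)$ of dimension $\dim G$. Both assertions follow.

(iii) The map is injective on $P$, because $y_j=x^j(K)$. Let $[C,G]$ be an edge. If $C$ is a point, then the edge is a translate of an edge of some $\Pi(y_j)$, and so is parallel to a root.

Otherwise $G$ is a vertex and $C$ is a segment, which is parallel to a root $e_a-e_b$ by Lemma~\ref{lem:cells}. For $j\in J(G)$, the segment $C$ lies in one of the closed halfspaces bounded by $y_j=0$. For the other $j\in J$, the chain of $G_j$ avoids $\B$. In both cases Lemma~\ref{lem:fibre} shows that, along our edge, one coordinate of $x^j$ changes by the same amount as $y_j$, while the others stay constant. So the direction of the image of the edge is obtained from $e_a-e_b$ by replacing each index that lies in $J$ with one index from its own copy of $K$. This is again a root.
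\end{proof}

From now on we regard bent products as generalised permutohedra, by means of (iii).

\section{The $(d-3)$-skeleton is not enough}

Let $\Delta$ be the simplex spanned by the standard basis of $\R^{n+1}$, where $n\ge3$, and let $y^+$ and $y^-$ denote the positive and negative parts of a vector $y=y^+-y^-$. The {\it root polytope}
\[
R_n:=\Delta-\Delta=\Bigl\{y\in\R^{n+1}:\sum_ay_a=0,\ \sum_ay_a^+\le1\Bigr\}
\]
is an $n$-dimensional generalised permutohedron. For instance, $R_3$ is the cuboctahedron. A linear functional whose coefficients are not all equal is maximised on the face
\begin{equation}\label{eq:rootfaces}
\conv\{e_a-e_b:a\in S,\ b\in T\},
\end{equation}
where $S$ and $T$ index its largest and its smallest coefficients. So the proper faces of $R_n$ correspond to the pairs of disjoint nonempty sets $S,T$. There are $n(n+1)$ vertices and $2^{n+1}-2$ facets.

Since $S$ and $T$ are disjoint, the hyperplane $y_{n+1}=0$ cuts no proper face in two. Subdividing $R_n$ by this hyperplane therefore keeps all the proper faces, and replaces $R_n$ itself by three cells: two halves of dimension $n$, and their common facet of dimension $n-1$.

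For a convex family $\B$ of subsets of $K$, take $M=1$ and write
\[
P_\B:=P(R_n,\{n+1\},\B).
\]
Let $G_S$ be the facet of $\Pi$ whose chain is $\{S\}$.

\begin{proposition}\label{prop:root}
The generalised permutohedron $P_\B$ has dimension $n+m-1$, and the following hold.
\begin{itemize}
\item[(i)] Its $(n-2)$-skeleton is isomorphic to that of $R_n\times\Pi$, under $[C,G]\mapsto C\times G$. In particular, its vertex set can be identified with $V(R_n)\times V(\Pi)$.
\item[(ii)] It has exactly $|\B|$ more facets than $R_n\times\Pi$.
\item[(iii)] The set $V(R_n)\times V(G_S)$ is the vertex set of a face of $P_\B$ if and only if $S\notin\B$.
\end{itemize}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:faces}, the faces $[C,G]$ of $P_\B$ are of three kinds:
\begin{itemize}
\item $C$ is a proper face of $R_n$, and $G$ is arbitrary;
\item $C=R_n$, and $G$ is not bent;
\item $C$ is one of the three new cells, and $G$ is bent.
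\end{itemize}
Faces of the last two kinds have dimension at least $n-1$, which gives (i). The facets are the faces $[C,\Pi]$ with $C$ a facet of $R_n$, the faces $[R_n,G_S]$ with $S\notin\B$, and the faces $[C,G_S]$ with $S\in\B$ and $C$ one of the two halves. This gives (ii). Finally, a face with vertex set $V(R_n)\times V(G_S)$ must have $C=R_n$ and $G=G_S$, which gives (iii).
\end{proof}

\begin{theorem}\label{thm:pair}
For every $d\ge4$, there are two combinatorially inequivalent $d$-dimensional base polytopes of $2$-polymatroids with isomorphic $(d-3)$-skeleta. In particular, generalised permutohedra are not class reconstructible from their graphs, even when the dimension is given.

This is best possible in two senses: no such pair has isomorphic $(d-2)$-skeleta, and no such pair consists of matroid polytopes.
\end{theorem}

\begin{proof}
Take $n=d-1$, $m=2$ and $\B=\{\{1\},\{2\}\}$. Then
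\[
\Pi(t)=\{x\in[-1,1]^2:x_1+x_2=t\},
\]
so that $P_\B$ is the polytope
\[
Q:=\bigl\{z\in[-1,1]^{d+1}:(z_1,\ldots,z_{d-1},z_d+z_{d+1})\in R_{d-1}\bigr\}.
\]
Its vertices are integral, since they come from a vertex $y$ of $R_{d-1}$ and a vertex of $\Pi(y_d)$. Let $Q'$ be the prism $R_{d-1}\times\conv\{e_1,e_2\}$. After adding $1$ to every coordinate, both $Q$ and $Q'$ are generalised permutohedra whose vertices have all their coordinates in $\{0,1,2\}$. By Proposition~\ref{prop:root}, they have dimension $d$ and isomorphic $(d-3)$-skeleta. But $Q'$ has $2^d$ facets, whereas $Q$ has $2^d+2$.

The last sentence of the theorem follows from \cite[Thm.~12.3.1]{Gru03} and Theorem~\ref{thm:known}(iii).
\end{proof}

When $d=4$, the polytope $Q'$ is the prism over a cuboctahedron, with $24$ vertices and $16$ facets. In $Q$, each of its two cuboctahedral facets is folded along an equatorial hexagon into two triangular cupolas.

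\section{Many combinatorial types with one skeleton}

Let $\tau(d,k)$ be the largest number of pairwise inequivalent $d$-dimensional generalised permutohedra whose $k$-skeleta are all isomorphic.

\begin{theorem}\label{thm:many}
Let $1\le k\le d-3$ and $m=d-k-1$. Then
\[
\frac{1}{(m!)^2}\,2^{\binom{m}{\lfloor m/2\rfloor}}\le\tau(d,k)\le2^{\binom{d+1}{2}2^{d-1}},
\]
and the upper bound holds even for the number of all combinatorial types of $d$-dimensional generalised permutohedra. Hence, for fixed $k$,
\[
\log_2\log_2\tau(d,k)=d+O(\log d).
\]
\end{theorem}

\begin{proof}
Take $n=k+2$, and let $\B$ run through all families of $\lfloor m/2\rfloor$-element subsets of $K$. These are antichains. By Proposition~\ref{prop:root}, the polytopes $P_\B$ all have dimension $d$ and the $k$-skeleton of $R_n\times\Pi$. It remains to bound how many of them can be equivalent.

Their common graph is the Cartesian product of the graphs of $R_n$ and $\Pi$. As $n\ge3$, it follows from \eqref{eq:rootfaces} that every edge of $R_n$ lies in a triangle. The graph of $\Pi$ is bipartite, because adjacent orderings differ by a transposition. Any triangle in a Cartesian product lies in a copy of one factor. So the edges lying in triangles form a subgraph whose components have the vertex sets $V(R_n)\times\{v\}$, for $v\in V(\Pi)$.

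A combinatorial isomorphism from $P_\B$ to $P_{\B'}$ must permute these components, and so it induces an automorphism $\varphi$ of the graph of $\Pi$. By Theorem~\ref{thm:known}(i), $\varphi$ extends to the face lattice of $\Pi$. By Proposition~\ref{prop:root}(iii), it maps $\{G_S:S\in\B\}$ onto $\{G_S:S\in\B'\}$. Thus $\B$ and $\varphi$ determine $\B'$. An automorphism of the face lattice of $\Pi$ is determined by the image of one complete flag, and there are $m!\,(m-1)!$ such flags. Each combinatorial type therefore occurs for at most $(m!)^2$ families, and the lower bound follows.

For the upper bound, let $P\subset\R^E$ be any $d$-dimensional generalised permutohedron. Join $i,j\in E$ whenever $P$ has an edge parallel to $e_i-e_j$. The direction space of $P$ consists of the vectors with sum zero on every component of this graph, so there are $|E|-d$ components. Choose one coordinate from each component, and replace the chosen coordinates by their sum. This linear map is injective on the direction space and sends the edge directions to roots. Hence we may assume that $|E|=d+1$.

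Write $P=B(f)$ as in Lemma~\ref{lem:submodular}(i). By part (ii) of that lemma, the normal cone of each vertex is a union of cones $c_{i_1}\ge\cdots\ge c_{i_{d+1}}$. As the union is convex, these cones are connected through common walls. Two orderings that differ by swapping $i$ and $j$ directly after the initial segment $S$ give the same vertex exactly when $\partial f(S;i,j)=0$. So the normal fan of $P$ is determined by which of the $\binom{d+1}{2}2^{d-1}$ numbers $\partial f(S;i,j)$ vanish.
\end{proof}

Joswig \cite[Thm.~2.3]{Jos00} proved that a polytope is determined by its graph and its vertex figures, provided that the vertices of each figure are labelled by the corresponding edges. For generalised permutohedra, the labels cannot be traded for a higher skeleton.

\begin{corollary}\label{cor:figures}
Let $k\ge1$ and $d\ge k+5$. There are two inequivalent $d$-dimensional generalised permutohedra, and an isomorphism between their $k$-skeleta under which corresponding vertices have combinatorially equivalent vertex figures.
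\end{corollary}

\begin{proof}
Take $n=k+2$ and $m=d-k-1\ge4$. For $\ell=1,2$, let $\B_\ell$ consist of all $\ell$-element subsets of $K$. By Proposition~\ref{prop:root}, the polytopes $P_{\B_1}$ and $P_{\B_2}$ have the same $k$-skeleton. They have different numbers of facets, since $m\ne\binom m2$.

Fix a vertex $(z,v)$. A face of $\Pi$ containing $v$ is specified by the set $L\subseteq\{1,\ldots,m-1\}$ of cardinalities that occur in its chain, and every $L$ occurs. Call this face $G^L$. It is bent for $\B_\ell$ exactly when $\ell\in L$. Let $\sigma$ be the transposition of $1$ and $2$. By Proposition~\ref{prop:faces}, the map $[C,G^L]\mapsto[C,G^{\sigma(L)}]$ is an isomorphism between the posets of faces containing $(z,v)$ in the two polytopes.
\end{proof}

\section{The skeleton does not determine the dimension}

For each class in Theorem~\ref{thm:known}, the dimension can be recovered from the graph. To see that this too fails for generalised permutohedra, we bend along all the coordinate hyperplanes at once. The subdivision that we use is combinatorially a Schlegel diagram of half a root polytope.

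Fix $k\ge1$, let $N=\{1,\ldots,k+2\}$, and for $y\in\R^N$ put $\nu(y):=y^-(N)$. Define
\begin{align*}
Y&:=\{y\in\R^N:y(N)=1,\ \nu(y)\le1\},\\
H&:=\{y\in\R^N:y(N)\ge0,\ y^+(N)\le1\}.
\end{align*}
Appending the coordinate $-y(N)$ identifies $H$ with one of the two halves of $R_{k+2}$. By Lemma~\ref{lem:cells}, we may therefore regard $H$ as a generalised permutohedron of dimension $k+2$.

\begin{lemma}\label{lem:schlegel}
The set $Y$ is a generalised permutohedron of dimension $k+1$. The cells of $Y_N$ of dimension at most $k$ form a poset isomorphic to the $k$-skeleton of $H$.
\end{lemma}

\begin{proof}
Let $\Delta$ now be the standard simplex in $\R^N$. We claim that $Y=2\Delta-\Delta$. If $y=2u-w$ with $u,w\in\Delta$, then $y(N)=1$ and $y^-\le w$ in each coordinate, so $y\in Y$. Conversely, given $y\in Y$, take $w=y^-+(1-\nu(y))e_1$ and $2u=y^++(1-\nu(y))e_1$. This proves the claim, and with it the first assertion.

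Call two points of $\R^N$ {\it alike} if they have the same sign in every coordinate, and the equation $\nu=1$ holds at both or at neither. The function $\nu$ is linear on each closed orthant. The part of $Y$ in that orthant is defined by the sign conditions together with $y(N)=1$ and $\nu\le1$. Hence the relative interiors of the cells of $Y_N$ are the classes of alike points of $Y$.

The polytope $H$ is defined by $y(N)\ge0$ and the inequalities $y(S)\le1$ for nonempty $S\subseteq N$. Let $U:=\{y\in H:y^+(N)=1\}$. This is the union, over all such $S$, of the faces
\[
H\cap\{y(S)=1\}=\{y: y\ge0\text{ on }S,\ y\le0\text{ on }N\setminus S,\ y(S)=1,\ \nu(y)\le1\}.
\]
So the relative interiors of the faces of $H$ contained in $U$ are the classes of alike points of $U$. A face of dimension at most $k$ lies in at least two facets of $H$. At most one of these is given by $y(N)=0$, so the face is contained in $U$.

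Finally, the map $y\mapsto(1+\nu(y))y^+-y^-$ is a homeomorphism from $U$ onto $Y$, whose inverse divides the positive part by $1+\nu(y)$. It preserves $\nu$ and all signs. It therefore carries the faces of $H$ in $U$ onto the cells of $Y_N$, preserving inclusions and dimensions.
\end{proof}

For $k=1$, the polytope $H$ is a triangular cupola, and $Y_N$ is a hexagon cut by its three long diagonals, which enclose a triangle.

\begin{theorem}\label{thm:dim}
Let $k\ge1$ and $d=(k+1)(k+3)$. There are generalised permutohedra of dimensions $d$ and $d+1$ with isomorphic $k$-skeleta. More generally, for each $s\ge1$, one $k$-skeleton is shared by generalised permutohedra of all the dimensions $sd,sd+1,\ldots,sd+s$.
\end{theorem}

\begin{proof}
Let $Y$ and $H$ be as above. The coordinates of points of $Y$ lie in $[-1,2]$, so we may take $M=2$. Let $m=k+2$, let $\B$ consist of all the nonempty proper subsets of $K$, and put
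\[
P:=P(Y,N,\B),\qquad P':=H\times\Pi^N.
\]
Both are generalised permutohedra. Since $\dim\Pi=k+1$, we have
\[
\dim P=(k+1)+(k+2)(k+1)=d\qquad\text{and}\qquad\dim P'=d+1.
\]

Let $G=\prod_jG_j$ be a face of $\Pi^N$ of dimension at most $k$. Then every $G_j$ is a proper face of $\Pi$, and hence is bent. Thus $J(G)=N$. By Proposition~\ref{prop:faces}, the $k$-skeleton of $P$ consists of the pairs $[C,G]$, ordered componentwise, in which $C$ is a cell of $Y_N$, $G$ is a face of $\Pi^N$, and $\dim C+\dim G\le k$. By Lemma~\ref{lem:schlegel}, this poset is isomorphic to the $k$-skeleton of $P'$.

The $k$-skeleton of a product depends only on the $k$-skeleta of its factors. So the polytopes $P^{s-a}\times(P')^{a}$, for $0\le a\le s$, have isomorphic $k$-skeleta, and their dimensions are $sd+a$.
\end{proof}

Our results do not decide whether two familiar subclasses, flag matroid polytopes and Minkowski sums of standard simplices, are class reconstructible from their graphs.

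\begin{thebibliography}{99}

\bibitem{BEZ90}
A.~Bj\"orner, P.~H. Edelman and G.~M. Ziegler, \emph{Hyperplane arrangements with a lattice of regions}, Discrete Comput. Geom. \textbf{5} (1990), 263--288.

\bibitem{BliMan87}
R.~Blind and P.~Mani-Levitska, \emph{Puzzles and polytope isomorphisms}, Aequationes Math. \textbf{34} (1987), 287--297.

\bibitem{BCGMP26}
M.-C. Brandenburg, J.~Curtis, C.~Giardino, C.~Meroni and A.~Padrol, \emph{Reconstruction of slices of cubes}, arXiv:2610.09939 (2026).

\bibitem{DNPUY19}
J.~Doolittle, E.~Nevo, G.~Pineda-Villavicencio, J.~Ugon and D.~Yost, \emph{On the reconstruction of polytopes}, Discrete Comput. Geom. \textbf{61} (2019), 285--302.

\bibitem{Edm70}
J.~Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, Combinatorial Structures and their Applications, Gordon and Breach, 1970, pp.~69--87.

\bibitem{Fuj05}
S.~Fujishige, \emph{Submodular functions and optimization}, 2nd ed., Elsevier, 2005.

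\bibitem{GGMS87}
I.~M. Gelfand, R.~M. Goresky, R.~D. MacPherson and V.~V. Serganova, \emph{Combinatorial geometries, convex polyhedra, and Schubert cells}, Adv. Math. \textbf{63} (1987), 301--316.

\bibitem{Gru03}
B.~Gr\"unbaum, \emph{Convex polytopes}, 2nd ed., Springer, 2003.

\bibitem{Jos00}
M.~Joswig, \emph{Reconstructing a non-simple polytope from its graph}, Polytopes: Combinatorics and Computation, Birkh\"auser, 2000, pp.~167--176.

\bibitem{Kal88}
G.~Kalai, \emph{A simple way to tell a simple polytope from its graph}, J. Combin. Theory Ser. A \textbf{49} (1988), 381--383.

\bibitem{PPS12}
J.~Pfeifle, V.~Pilaud and F.~Santos, \emph{Polytopality and Cartesian products of graphs}, Israel J. Math. \textbf{192} (2012), 121--141.

\bibitem{PinSch22}
G.~Pineda-Villavicencio and B.~Schr\"oter, \emph{Reconstructibility of matroid polytopes}, SIAM J. Discrete Math. \textbf{36} (2022), 490--508.

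\bibitem{Pos09}
A.~Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. (2009), 1026--1106.

\end{thebibliography}

\end{document}
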